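# Puncturing the pages: a short proof that overtwisted contact structures are planar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etnyre proved that every overtwisted contact structure on a closed 3-manifold is supported by a planar open book. We give a direct proof. A Lutz twist along a knot that meets each page once only adds two punctures to the page, and four such twists suffice to reach any homotopy class of plane fields. The proof uses no contact surgery, Legendrian knots, convex surfaces or stabilizations. It also bounds the number of binding components in terms of the manifold alone. We end with a short proof of Etnyre's companion theorem on fillings.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented 3-manifold, and contact structures are positive and cooriented. The main theorem of [Et04] is the following.

**Theorem A** (Etnyre [Et04, Theorem 3.5]). *Every overtwisted contact structure on $M$ is supported by a planar open book.*

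### Previous work

Etnyre's proof, the only one I know in the literature, starts from two classical theorems.

* **(E)** Overtwisted contact structures on $M$ that are homotopic as cooriented plane fields are isotopic [El89].
* **(R)** The manifold $M$ has an open book with planar pages [Ro, Chapter 10].

The first says nothing about open books, and the second nothing about contact structures. The work lies in realizing every homotopy class by an overtwisted planar open book. For this, Etnyre uses:

1. the description of a Lutz twist as two contact $(+1)$-surgeries [DGS];
2. Legendrian realization of curves on pages;
3. a lemma placing stabilized Legendrian knots on stabilized pages;
4. the correspondence between contact surgeries and Dehn twists;
5. the formula for the invariant $d_3$ of a contact surgery diagram;
6. the correspondence between Murasugi sums and contact connected sums.

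The later open books for Lutz twists in [OP] and [Co] also go through surgery and stabilization.

Etnyre and Ozbagci [EO, Theorem 5.3] refined the method to bound the number of binding components in terms of $M$ and the Euler class of the contact structure. This gives a uniform bound when $M$ is a rational homology sphere. Lekili [Le] found the optimal numbers for $S^3$.

### What is new

We keep (E) and (R), and dispense with all of 1–6. They are replaced by one explicit formula in a solid torus (Lemma 2) and a count of linking numbers (Lemma 3). Apart from (E) and (R), only textbook topology is quoted. The argument proves more than Theorem A.

**Theorem A′.** *Suppose $M$ has an open book with $b$ binding components. Then every overtwisted contact structure on $M$ is supported by an open book of the same genus with at most $b+8$ binding components.*

Theorem A follows by (R). The bound does not depend on the Euler class. To my knowledge, such a bound is new for general $M$.

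Realizing homotopy classes by twisting along links is Lutz's idea; see [Ge, Chapter 4]. Lutz twists around negatively oriented binding components appear in work of Ishikawa [Is] on Seifert links, and related twists appear in work of Baker, Etnyre and Van Horn-Morris [BEV] on cables. The point here is that twisting along *pure braids* preserves the genus and already reaches every homotopy class.

Sections 2–4 contain the whole proof. Section 5 treats the other theorem of [Et04], which shows that not all contact structures are planar.

## 2. Open books and the Thurston–Winkelnkemper form

Let $S^1=\mathbb R/2\pi\mathbb Z$. An *open book* is a nonempty link $B$ with a submersion $\theta\colon M\setminus B\to S^1$ that is standard near $B$. This means that each component of a tubular neighbourhood $U$ of $B$ has positively oriented coordinates $(\sigma,w)\in S^1\times\{|w|\le1\}$ with $\theta=\arg w$. We write $\rho=|w|$. The map $\theta$ is then a fibration, and its fibres, the *pages*, are connected.

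A contact form $\alpha$ is *adapted* if
$$\alpha(\partial_\sigma)>0\ \text{ on }B,\qquad d\theta\wedge d\alpha>0\ \text{ off }B .$$
The open book *supports* the contact structures isotopic to the kernel of an adapted form. This agrees with the definition in [Et04], by [Et06, Lemma 3.5]. A contact structure is *overtwisted* if it is tangent to some embedded disc at every boundary point of the disc.

A *section* is a knot in $M\setminus B$ that $\theta$ maps diffeomorphically onto $S^1$. A *pure braid* is a finite disjoint union of sections. Around each of its components we fix a tube with positively oriented coordinates $(t,z)$, where $t=\theta$ and the section is $\{z=0\}$. We write $z=x+iy=re^{i\varphi}$.

We need the classical construction of [TW], normalized along a pure braid. We recall its proof.

**Lemma 1.** *Let $K$ be a pure braid, possibly empty. There are a neighbourhood $N\subset\{\rho<\frac12\}$ of $B$ disjoint from $K$, a function $h$ and a 1-form $\lambda$ such that:*

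* *$h>0$ off $B$, $h=\rho^2$ near $B$, and $h=1$ outside $N$;*
* *$\lambda=(1-\rho^2)\,d\sigma$ on $N$, and $\lambda=r^2d\varphi$ near $K$;*
* *$\alpha=h\,d\theta+\varepsilon\lambda$ is an adapted contact form for all small $\varepsilon>0$.*

*Proof.* On one page $P$, take any 1-form $\lambda_0$ given by the prescribed formulas near $B$ and $K$. There $d\lambda_0>0$, and $\int_Pd\lambda_0>0$ by Stokes' theorem. Choose an area form $\tau$ that equals $d\lambda_0$ near $B\cup K$ and has the same integral. Then $\tau-d\lambda_0=d\mu$ with $\mu$ compactly supported in the connected surface $P\setminus K$. So $\lambda_0+\mu$ satisfies the prescribed formulas and has positive differential.

Spread this form to nearby pages by a local trivialization of $\theta$ that preserves $(\sigma,\rho)$ near $B$ and $z$ near $K$. Patch such forms with a partition of unity on $S^1$. This gives $\lambda$ and a closed neighbourhood $N=\{\rho\le\rho_0\}$ as required, with $d\theta\wedge d\lambda>0$ off $B$.

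On $N$, take $h$ to be a nondecreasing function of $\rho$. Then
$$\alpha\wedge d\alpha=\varepsilon\,(h\,d\theta\wedge d\lambda+\lambda\wedge dh\wedge d\theta)+O(\varepsilon^2).$$
Both terms in the bracket are nonnegative. The first is positive off $B$ and the second is positive on $B$. So $\alpha$ is contact for small $\varepsilon$. It is adapted because $d\theta\wedge d\alpha=\varepsilon\,d\theta\wedge d\lambda$, and $\alpha(\partial_\sigma)=\varepsilon$ on $B$. ∎

## 3. A Lutz twist along a section adds two punctures

We describe plane fields by nowhere zero 1-forms, and all homotopies are through such forms. Two covectors are *opposite* if one is a negative multiple of the other. Forms that are nowhere opposite are homotopic, by linear interpolation.

Fix the reference form
$$\nu=\chi\,d\sigma+(1-\chi)\,d\theta,$$
where $\chi\colon M\to[0,1]$ equals $1$ near $B$ and is supported in $\{\rho<\frac12\}$. From now on, pure braids and their tubes avoid $\{\rho\le\frac12\}$, so that $\nu=dt$ on the tubes.

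For small $\varepsilon$, the form $\alpha$ of Lemma 1 is nowhere opposite to $\nu$. Indeed, on $\{\rho\le\frac12\}$ both forms are positive on $\partial_\sigma+\partial_\theta$, and elsewhere $\alpha=\nu+\varepsilon\lambda$.

Put $u=r^2$. Fix a smooth nondecreasing function $f(u)$ with
$$f=2u-1\ \text{ for }u\le\tfrac12,\qquad f=1\ \text{ for }u\ge1,$$
and let $g(u)=u(u-1)$ for $u\le1$. For a pure braid $K$, define
$$\nu_K=\begin{cases}f\,dt+g\,d\varphi&\text{on the tubes }\{r\le1\},\\ \nu&\text{elsewhere.}\end{cases}$$
This form is continuous and nowhere zero, and it is opposite to $\nu$ exactly along $K$. Shrinking the tubes by rescaling $z$ changes it by a homotopy.

**Lemma 2.** *The form $\nu_K$ is homotopic to an overtwisted contact form $\hat\alpha$ that is adapted to a new open book. The new page is the old page with two punctures for each component of $K$.*

*Proof.* **The contact form.** Take $\alpha$ from Lemma 1. After shrinking the tubes, $\alpha=dt+cu\,d\varphi$ on disjoint tubes $\{r\le2\}$, for some $c>0$. Extend $g$ smoothly to $[0,4]$ so that $g'>0$ on $[1,4]$ and $g=cu$ near $u=4$. Let
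$$\hat\alpha=f\,dt+g\,d\varphi$$
on these tubes, and $\hat\alpha=\alpha$ elsewhere. This is the half Lutz twist along $K$. It is smooth along $K$, since $g\,d\varphi=(u-1)(x\,dy-y\,dx)$ there.

We have
$$fg'-f'g>0\qquad\text{and}\qquad f'+g'>0.\tag{1}$$
For $u\le\frac12$ these expressions equal $(2u-1)^2+2u(1-u)$ and $2u+1$. For $u>\frac12$ we have $f>0$, $g'>0$, $f'\ge0$ and $f'g\le0$.

Let $\mathrm{vol}=dt\wedge du\wedge d\varphi=2\,dt\wedge dx\wedge dy$. Then $\hat\alpha\wedge d\hat\alpha=(fg'-f'g)\,\mathrm{vol}$, so $\hat\alpha$ is contact. Since $\hat\alpha=dt$ at $r=1$, the disc $\{t=0,\ r\le1\}$ is overtwisted.

The forms $\hat\alpha$ and $\nu_K$ agree for $r\le1$, are both positive on $\partial_t$ for $1\le r\le2$, and equal $\alpha$ and $\nu$ elsewhere. So they are nowhere opposite, and hence homotopic.

**The open book.** Let $D^*$ be the disc $\{r\le2\}$ punctured at $z=0$ and $z=\frac32$. Choose a smooth map $\psi\colon D^*\to S^1$ with
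$$\psi=-\varphi\ \text{ for }r\le1,\qquad\psi=\arg(z-\tfrac32)\ \text{ near }\tfrac32,\qquad\psi=0\ \text{ near }r=2.$$
It exists because the winding numbers $-1$ and $+1$ add up to $0$. Add the two circles $\{z=0\}$ and $\{z=\frac32\}$ of each tube to the binding. Set
$$\boxed{\ \hat\theta=t+\psi(z)\ }$$
in the tubes, and $\hat\theta=\theta$ elsewhere.

In a tube, $d\hat\alpha=f'\,du\wedge dt+g'\,du\wedge d\varphi$, and $f'=0$ for $r\ge1$. Therefore
$$d\hat\theta\wedge d\hat\alpha=(f'+g')\,\mathrm{vol},$$
which is positive by (1). In particular $\hat\theta$ is a submersion.

Near the two new binding circles use, up to scaling $w$, the respective coordinates
$$(\sigma,w)=(-t,\ e^{it}\bar z)\qquad\text{and}\qquad(\sigma,w)=\bigl(t,\ e^{it}(z-\tfrac32)\bigr).$$
Both are positively oriented. In both, $\hat\theta=\arg w$, and $\hat\alpha(\partial_\sigma)=1$ at $w=0$. So $\hat\theta$ defines an open book, and $\hat\alpha$ is adapted to it.

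Outside the tubes the pages have not changed. Inside each tube, the disc $\{t=t_0\}$ has been replaced by the graph $\{t=t_0-\psi(z)\}$ over $D^*$. This is a twice-punctured disc with the same outer boundary. ∎

## 4. Four sections reach every homotopy class

**Lemma 3.** *Every nowhere zero 1-form $\beta$ on $M$ is homotopic to $\nu_K$ for a pure braid $K$ with three or four components.*

*Proof.* Let $Q$ be the ball $\{|\sigma|\le1,\ \rho\le1\}$ in one component of $U$.

**Outside $Q$.** Trivialize $T^*M$, so that each nowhere zero form $\beta$ gives a map $M\to S^2$. Let $\kappa(\beta)\in H^2(M;\mathbb Z)\cong H_1(M;\mathbb Z)$ be the pull-back of the generator. The complement of a ball has the homotopy type of a 2-complex. So, by Hopf's classification theorem, $\kappa(\beta)$ determines $\beta$ up to homotopy on $M\setminus\operatorname{int}Q$.

The antidiagonal of $S^2\times S^2$ is dual to the difference of the two generators. Hence $\kappa(\nu_K)-\kappa(\nu)$ is represented by the curve along which $\nu_K$ and $\nu$ are opposite, provided that this curve is cut out transversally. The curve is $K$, and transversality holds because near $K$
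$$\nu_K|_{\ker\nu}=(u-1)(x\,dy-y\,dx).\tag{2}$$
Thus $\kappa(\nu_K)-\kappa(\nu)=\pm[K]$. The sign does not depend on $K$, since the local model does not.

Every class in $H_1(M;\mathbb Z)$ contains a section in $M\setminus U$. To see this, represent the class by a loop in $M\setminus U$. Multiply the loop by a power of a meridian of $B$, which is null-homologous in $M$, so that $\theta$ has degree one on it. By homotopy lifting for the fibration $\theta$, the loop is then homotopic to a section.

So there is a section $K_0$, with its tube outside $U$, such that $\kappa(\nu_{K_0})=\kappa(\beta)$. After a homotopy of $\beta$, we have $\beta=\nu_{K_0}$ on $M\setminus\operatorname{int}Q$. In particular $\beta=\nu$ on $\partial Q$.

**Inside $Q$.** Choose a frame $(e_0,e_1,e_2)$ on $Q$ with $\nu(e_0)=1$ and $e_1,e_2\in\ker\nu$. Evaluation on this frame turns a nowhere zero form that equals $\nu$ on $\partial Q$ into a map
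$$S^3=Q/\partial Q\longrightarrow\mathbb R^3\setminus\{0\}\simeq S^2 .$$
Its Hopf invariant determines the form up to homotopy rel $\partial Q$. It therefore suffices to realize every integer as the Hopf invariant $H(L)$ of $\nu_L$, for a pure braid $L$ in $Q$ with two or three components. We can then take $K=K_0\cup L$.

Under $\nu_L$, the preimage of the ray through $(-1,0,0)$ is $L$. The preimage of a nearby ray through $(-1,0,\delta)$ is a parallel copy of $L$. By (2) it satisfies $(x\,dy-y\,dx)(e_1)=0$, so it is $L$ pushed off along $\pm e_1$. The Hopf invariant is the linking number of these two preimages:
$$H(L)=\sum_im(L_i)+2\sum_{i<j}\operatorname{lk}(L_i,L_j).$$
Here $m(L_i)$ is the linking number of the component $L_i$ with its push-off along $e_1$.

For $n\in\mathbb Z$, consider the three sections
$$L_1=\{\sigma=0,\ \rho=\tfrac34\},\qquad L_2=\{\sigma+i(\rho-\tfrac34)=\tfrac1{10}e^{in\theta}\},\qquad L_3=\{\sigma=\tfrac12,\ \rho=\tfrac34\}.$$
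The section $L_2$ winds $n$ times around $L_1$, and $L_3$ links neither of them. All three are isotopic through sections in $Q\cap\{\rho>\frac12\}$, so they have the same value of $m$.

This value is $\pm1$. Indeed, on the disc $\{\sigma=0,\ \rho\le\frac34\}$ the field $\rho\,\partial_\rho$ lies in $\ker\nu$ and has a single, nondegenerate zero. So $\partial_\rho$ turns once relative to $e_1$ along $L_1$, and the push-off along $\partial_\rho$ does not link $L_1$.

As $n$ varies, $H(L_1\cup L_2)=2m\pm2n$ takes every even value, and $H(L_1\cup L_2\cup L_3)=3m\pm2n$ takes every odd value. ∎

**Proof of Theorems A′ and A.** Let $\xi=\ker\beta$ be overtwisted. By Lemmas 3 and 2, $\beta$ is homotopic to an overtwisted contact form $\hat\alpha$ adapted to an open book whose page is the given page with six or eight punctures. By (E), $\xi$ is isotopic to $\ker\hat\alpha$. This proves Theorem A′. Starting from the planar open book of (R) gives Theorem A. ∎

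## 5. The companion theorem on fillings

A *filling* is a compact connected symplectic 4-manifold $(X,\omega)$ with a positive contact structure on $\partial X$ on whose planes $\omega>0$. Thus weak fillings and disconnected boundaries are allowed.

**Theorem B** (Etnyre [Et04, Theorem 4.1]). *Suppose that a boundary component $(M,\xi)$ of a filling $X$ is supported by a planar open book. Then $\partial X=M$ and $b_2^+(X)=b_2^0(X)=0$, that is, the intersection form of $X$ is negative definite. If $M$ is an integral homology sphere, the form is diagonalizable over $\mathbb Z$.*

For example, the contact boundary of the negative $E_8$ plumbing is not planar.

Etnyre's proof quotes Eliashberg's cobordism theorem [El04], a filling lemma for Hamiltonian holonomy, McDuff's classification of ruled symplectic manifolds [Mc90], and the existence of caps with $b_2^+>0$. Wendl [We] instead fills in all punctures of the page but one, which reduces the theorem to the sphere; see also [GS]. He obtains the cobordism from a general theory of symplectic handles.

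We follow Wendl's strategy, with Eliashberg's handle, and the only gain claimed here is in the execution. The handle is attached to the symplectization by one formula, and weak fillings are then handled by an openness argument. We quote three facts.

* **(S)** If a filling $Y$ has a boundary component diffeomorphic to $S^3$, then $\partial Y$ is connected and the intersection form of $Y$ is $\langle-1\rangle^n$ for some $n\ge0$. This goes back to Gromov, Eliashberg and McDuff. As stated, it is [Li, Theorem 1.4] followed by Donaldson's theorem [Do] for $Y\cup B^4$.
* Contact structures supported by the same open book are isotopic. This is the elementary part of [Gi]; see also [Et06].
* Symplectic manifolds can be glued along oppositely oriented boundary components on which their forms have the same restriction. This is the standard neighbourhood theorem for hypersurfaces.

Only (S) is deep. It takes the place of McDuff's classification.

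*Proof of Theorem B.* We may assume that $\xi=\ker\alpha$, with $\alpha$ from Lemma 1. Thus $\alpha=\varepsilon(1-\rho^2)\,d\sigma+\rho^2d\theta$ on some neighbourhood $\{\rho<\rho_1\}$ of $B$.

**Step 1: a cobordism to $S^3$.** Start with $([1,2]\times M,\ d(s\alpha))$. For every binding component but one, embed $[1,2]\times\{\rho<\rho_1\}$ in a copy of $\mathbb C^2$ by
$$z_1=\sqrt{3-s(1-\rho^2)}\;e^{-i\sigma},\qquad z_2=\sqrt s\,\rho\,e^{i\theta}.$$
This map pulls the constant symplectic form
$$\varepsilon\,d|z_1|^2\wedge d\arg z_1+d|z_2|^2\wedge d\arg z_2$$
back to $d(s\alpha)$. Also $s=3-|z_1|^2+|z_2|^2$, so the condition $s\le2$ reads $|z_2|^2\le|z_1|^2-1$.

Let $k(a)$ be the function $\max(\delta,a-1)$ with its corner rounded from above, where $0<\delta\ll\rho_1^2$. Adjoin the region between the hypersurfaces $|z_2|^2=|z_1|^2-1$ and $|z_2|^2=k(|z_1|^2)$. It is a 2-handle with core $\{|z_1|\le1,\ z_2=0\}$. We obtain a symplectic manifold $(W,\Omega)$ with boundary $-M\sqcup\hat M$.

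The function $\theta=\arg z_2$ extends over each new part of $\hat M$. Its level sets there are graphs over a disc in the $z_1$-plane, and on them $\Omega$ restricts to the area form $\varepsilon\,d|z_1|^2\wedge d\arg z_1$. So $\hat M$ has an open book with one binding component $\hat B$, and $\Omega$ is positive on its pages. Since the old pages were planar, the new ones are discs. Hence $\hat M\cong S^3$.

Let $\hat\alpha=\hat h\,d\theta+\hat\varepsilon\hat\lambda$ be the form that Lemma 1 gives on $\hat M$. In
$$\hat\alpha\wedge\Omega=\hat h\,d\theta\wedge\Omega+\hat\varepsilon\,\hat\lambda\wedge\Omega,$$
the first term is positive off $\hat B$. The second is positive near $\hat B$, where $\hat\lambda=(1-\rho^2)\,d\sigma$ and $\Omega$ restricts to $2\,d\alpha$. So $\Omega>0$ on $\ker\hat\alpha$ for small $\hat\varepsilon$.

**Step 2: gluing to $X$.** Let $\omega_M$ denote $\omega|_{TM}$, and also its pull-back to products with an interval. Only 2-handles were attached, so $H^3(W,M;\mathbb R)=0$. Therefore $\omega_M$ extends from a collar of $M$ to a closed form $\bar\omega$ on $W$. For large $C$, the form $\bar\omega+C\Omega$ is symplectic and positive on $\ker\hat\alpha$, since both conditions are open.

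The form $\omega_M+d(s\alpha)$ on $[0,C]\times M$ is symplectic, because its square is $2\,ds\wedge\alpha\wedge(\omega_M+s\,d\alpha)>0$. It restricts to $\omega_M$ and $\omega_M+C\,d\alpha$ at the two ends, matching $(X,\omega)$ and $(W,\bar\omega+C\Omega)$. So
$$Y=X\cup([0,C]\times M)\cup W$$
is a filling with a boundary component $\hat M\cong S^3$.

**Step 3: conclusion.** By (S), $\partial Y$ is connected, so $\partial X=M$. Since $H_3(Y,X)=0$, the lattice $\Lambda=H_2(X)/\text{torsion}$ embeds in $H_2(Y)/\text{torsion}=\langle-1\rangle^n$. Thus $\Lambda$ is negative definite.

If $M$ is an integral homology sphere, then $\Lambda$ is unimodular, so $\langle-1\rangle^n=\Lambda\oplus\Lambda^\perp$. Each standard basis vector has square $-1$, and so lies in one of the two summands. Hence $\Lambda$ is spanned by standard basis vectors. ∎
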